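\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\reg}{\mathrm{reg}}

\title{On the least energy of multi-spin classical strings with NS-NS flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least energy of classical strings in $AdS_3\times S^1$ with mixed NS-NS and R-R flux, without assuming any ansatz for their shape or motion. For a string joining the centre of $AdS_3$ to a large radius, we find the exact minimum for all values of the momentum and winding along $S^1$. The two regularised dispersion relations of Banerjee, Biswas and Panigrahi are infinite-charge limits of this one formula, and we compute their leading finite-size correction. The same method gives a bound for every closed string at finite charges. It is symmetric in spin, momentum and winding, and for mixed flux and non-zero charges only circular strings saturate it.
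\end{abstract}

\section{Introduction}

Classical strings with large charges give some of the most direct information about the $AdS/CFT$ spectrum at strong coupling. In $AdS_3\times S^3\times T^4$ they depend on an extra parameter, since the background can carry NS-NS flux of strength $b$ together with R-R flux of strength $\sqrt{1-b^2}$. The sigma model is integrable for all $0\le b\le1$ \cite{CZ}. Its dyonic giant magnon on $\mathbb R\times S^3$ was found in \cite{HST}, and the finite-size correction was obtained in \cite{AB}, extending \cite{AFZ}.

The counterpart of the giant magnon in $AdS_3\times S^1$ reaches the boundary, so its charges have to be regularised. It was constructed for $b=0$ in \cite{MTT,Ryang}. Banerjee, Biswas and Panigrahi \cite{BBP} included the flux. For a rigid `spiky' string with spin $S$ and infinite momentum $J$ on $S^1$, they obtained
\be\label{old}
\big|(E-J)_\reg\big|=\sqrt{\big(S_\reg+bhp\big)^2+4h^2(1-b^2)\cos^2\tfrac p2}\,,\qquad h=\frac{\sqrt\lambda}{2\pi},
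\ee
where $p$ is minus the time difference between the ends and $|p|<\pi$. They also found `hanging' strings, and a second relation whose interpretation they left open. Later, Berenstein and Holguin \cite{BH} cut the $b=0$ strings at finite radius and expressed their energy through a length in an auxiliary plane. General rigid solutions with flux are known in terms of elliptic integrals \cite{AB,HN2,NPP}. The circular strings of \cite{ART} were extended to mixed flux in \cite{HN1}.

These works compute the charges of solutions within an ansatz. Here we ask for the least energy among \emph{all} strings with given charges. Our main result, eq.~(\ref{main}), answers this for strings joining the centre to a large radius, at every finite momentum and winding. Relation (\ref{old}) is its limit $J\to\infty$ in the range $|p|<\pi$, and the second relation of \cite{BBP} is its limit of infinite winding. We also obtain the finite-size correction (\ref{fs}) to both, and the sharp bounds (\ref{length}) and (\ref{closed}) for general open and closed strings. To our knowledge these results are new. The rigid solutions which turn out to be the minimisers belong to the known families cited above.

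The method is a Bogomolny argument built on a causal Killing vector. This idea is familiar from stationary strings \cite{FSZH} and generalised calibrations \cite{GPT,Mar}. What we add is an explicit three-parameter family of such bounds, which does not rely on supersymmetry, and a proof that the family is large enough to give the exact minimum.

Section 2 derives the basic inequality and the strings that saturate it. In section 3 we solve the minimisation problem and study its two large-charge limits. Section 4 treats hanging and closed strings, and section 5 summarises the results and their scope.

\section{An energy bound for strings in $AdS_3\times S^1$ with B field}

Write $u=\sinh^2\rho$ and $C=\cosh^2\rho$. The background is
\be
ds^2=-C\,dt^2+d\rho^2+u\,d\phi^2+d\varphi^2,\qquad B=b\,u\,dt\wedge d\phi .
\ee
In conformal gauge, with the conventions of \cite{BBP}, the Lagrangian is
\be\label{lag}
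L=\tfrac h2\big(\dot X\cdot\dot X-X'\cdot X'\big)+hbu\,(\dot t\phi'-t'\dot\phi).
\ee
The Noether charges are $(E,S,J)=h\int d\sigma\,(e,s,j)$, where
\be
e=C\dot t-bu\phi',\qquad s=u(\dot\phi-bt'),\qquad j=\dot\varphi .
\ee

By a \emph{state} we mean a piecewise $C^1$ curve $X(\sigma)$, $\sigma_1\le\sigma\le\sigma_2$, with a piecewise continuous vector $\dot X$ along it, such that $X_\pm=\dot X\pm X'$ are future-directed causal vectors or zero. The Virasoro constraints say that $X_\pm$ are null, so every spacelike slice of every classical string is a state. We also allow timelike $X_\pm$, which occur when the string moves in an additional orthogonal factor such as $T^4$. The symbol $\Delta$ denotes the total change of a coordinate from $\sigma_1$ to $\sigma_2$.

For real parameters $\omega,\Omega,c$ with $|\omega|\le1$, define
\be
A=b\omega-\Omega c,\qquad \Gamma=\sqrt{(1-b^2)(1-\omega^2)},\qquad N=(1-\Omega^2)(1-c^2),
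\ee
and two functions of $\rho$,
\be\label{R}
\nu=\frac{\Omega c+b\omega u}{C}=b\omega-\frac AC=\Omega c+\frac{Au}{C},\qquad
R^2=N+\Gamma^2u-A^2\frac uC .
\ee
Where $R^2\ge0$, consider the vector fields
\be
K=\partial_t+\omega\,\partial_\phi+\Omega\,\partial_\varphi,\qquad
V=\nu\,\partial_t+b\,\partial_\phi+c\,\partial_\varphi+R\,\partial_\rho .
\ee
We take $R\ge0$ unless stated otherwise. Using $C\nu^2=\Omega^2c^2+b^2\omega^2u-A^2u/C$, one finds
\be\label{KV}
K\cdot V=-C\nu+b\omega u+\Omega c=0,\qquad
K\cdot K+V\cdot V=R^2-N-\Gamma^2u+A^2\frac uC=0 .
\ee
Thus $K\pm V$ are null. Their time components are $1\pm\nu$, so they are future-directed or zero when $|\nu|\le1$. Writing out the scalar products gives, for any state,
\begin{align}
e-\omega s-\Omega j-c(\varphi'-\Omega t')-R\rho'&=-K\cdot\dot X-V\cdot X'\nonumber\\
&=-\tfrac12(K+V)\cdot X_+-\tfrac12(K-V)\cdot X_- .\label{id}
\end{align}
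The product of two non-zero future-directed causal vectors is negative, unless they are null and parallel, in which case it vanishes. Hence (\ref{id}) is non-negative wherever $R^2\ge0$ and $|\nu|\le1$.

The identity also holds if we omit the term $R\rho'$ and replace $V$ by $V_0=V-R\partial_\rho$. Since
\be\label{V0}
(K\pm V_0)^2=-R^2,
\ee
the result is again non-negative. We use this version at $\rho=0$, where $\partial_\rho$ is undefined. Nothing is lost, because $\rho(\sigma)$ is Lipschitz and so $\rho'=0$ almost everywhere on the set $\rho=0$.

Call the parameters \emph{admissible} if
\be\label{adm}
|\omega|,\,|\Omega|,\,|c|\le1,\qquad |A|\le\Gamma+\sqrt N .
\ee
Then $|\nu|\le1$, since $\nu$ is a weighted average of $\Omega c$ and $b\omega$. Also $R^2\ge0$ for all $\rho$. For $|A|\le\Gamma$ this is clear from (\ref{R}), and for $|A|>\Gamma$ it follows from
\be\label{sq}
R^2=N-(|A|-\Gamma)^2+\Big(\Gamma\cosh\rho-\frac{|A|}{\cosh\rho}\Big)^2 .
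\ee
Integrating (\ref{id}), we conclude that \emph{every state with end radii $\rho_1,\rho_2$ obeys, for all admissible parameters,}
\be\label{master}
E-\omega S-\Omega J-hc\,(\Delta\varphi-\Omega\,\Delta t)\ \ge\ h\int_{\rho_1}^{\rho_2}R\,d\rho .
\ee

Equality holds when $X_\pm$ are proportional to $K\pm V$. Since $K$ and $V$ commute, they sweep out a surface with $\partial_TX=K$ and $\partial_YX=V$:
\be\label{rigid}
t=T+\int\nu\,dY,\qquad \phi=\omega T+bY,\qquad \varphi=\Omega T+cY,\qquad \frac{d\rho}{dY}=R .
\ee
This is a rigidly rotating solution. By (\ref{KV}) it obeys the Virasoro constraints. The $t,\phi,\varphi$ equations hold because $e,s,j$ do not depend on $T$ and the corresponding fluxes are constant:
\be\label{flux}
Ct_Y-bu\phi_T=\Omega c,\qquad u(\phi_Y-bt_T)=0,\qquad \varphi_Y=c .
\ee
The $\rho$ equation from (\ref{lag}) reads
\be
\rho_{YY}=\sinh\rho\cosh\rho\,\big(1-\omega^2-b^2+2b\omega\nu-\nu^2\big)
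=\sinh\rho\cosh\rho\,\Big(\Gamma^2-\frac{A^2}{C^2}\Big)=\frac12\frac{dR^2}{d\rho}.
\ee
It is satisfied wherever $R\neq0$, and also by a constant $\rho$ at a double zero of $R^2$.

To compare with \cite{BBP}, set $(\tau,\sigma)=(T+vY,\,Y+vT)$. Their constants are then $\mu=\Omega$, $v=c/\Omega$, $c_1=-\Omega c$ and $c_2=0$. For $b<1$ they impose $N=0$. Their Case I is $\Omega=1$ and their Case II is $c=1$.

\subsection*{Pure NS-NS flux}

At $b=1$ we have $\Gamma=0$ and $R^2=N(1-k^2\tanh^2\rho)$, with $k^2=A^2/N$. This is the pure NS-NS profile of \cite{BBP}. For $|\Omega|,|c|<1$, $|\omega|\le1$ and $k^2\le1$ the parameters are admissible. By (\ref{master}), any finite piece of that string on which $\rho$ increases has the least $E-\omega S$ among all states with the same $J$, $\Delta\varphi$, $\Delta t$ and end radii.

\section{Conserved charges and exact dispersion relations}

In this section $0\le b<1$ and $|\omega|<1$, so that $\Gamma>0$. Fix a cutoff radius $\rho_*$ with $\cosh^2\rho_*>2/\Gamma$, and put $\Lambda=\sinh\rho_*$. An \emph{arm} is any state that starts at $\rho=0$, ends at $\rho=\rho_*$ and has $\Delta t=0$. It is otherwise arbitrary. We want to compute
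\be
G(\cJ,\delta)=\inf\Big\{\frac{E-\omega S}{h}\ :\ \text{arms with } J=h\cJ,\ \Delta\varphi=\delta\Big\}
\ee
for all real $\cJ$ and $\delta$.

Let $\cD$ be the compact set of admissible $(\Omega,c)$ at the given $\omega$. With $z=\sinh\rho$, define
\be\label{F}
F(\Omega,c)=\int_0^{\rho_*}R\,d\rho=\int_0^\Lambda\frac{\sqrt{P}\,dz}{1+z^2},\qquad
P=\Gamma^2z^4+(N+\Gamma^2-A^2)z^2+N .
\ee
By (\ref{master}), $G$ is at least the maximum over $\cD$ of
\be
\Phi(\Omega,c)=\Omega\cJ+c\,\delta+F(\Omega,c).
\ee
We now show that $G$ equals this maximum.

\paragraph{Charges of rigid arms.}
Let $\cD^\circ$ be the open set where $|\Omega|,|c|<1$ and $|A|<\Gamma+\sqrt N$. By (\ref{R}) and (\ref{sq}), the last condition is equivalent to $R^2>0$ for all $\rho$. For such parameters, take the equal-time slice of (\ref{rigid}),
\be
X'=V-\nu K,\qquad \dot X=K-\nu V,\qquad X_\pm=(1\mp\nu)(K\pm V).
\ee
It is an arm that saturates (\ref{master}), and along it
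\be\label{dens}
e=C-b^2u-\Omega c\nu,\quad s=u(\omega-b\nu),\quad j=\Omega-c\nu,\quad \varphi'=c-\Omega\nu,\quad \phi'=b-\omega\nu .
\ee
Since $dY=dz/\sqrt P$, its charges involve three elliptic integrals,
\be
I_0=\int_0^\Lambda\frac{dz}{\sqrt P},\qquad I_1=\int_0^\Lambda\frac{z^2dz}{\sqrt P},\qquad I_2=\int_0^\Lambda\frac{z^2dz}{(1+z^2)\sqrt P}.
\ee
Explicitly,
\begin{align}
E/h&=(1-\Omega^2c^2)I_0+(1-b^2)I_1-\Omega cAI_2, & S/h&=(1-b^2)\omega I_1+bAI_2,\label{ES}\\
J/h&=\Omega(1-c^2)I_0-cAI_2, & \Delta\varphi&=c(1-\Omega^2)I_0-\Omega AI_2 .\label{Jd}
\end{align}
Differentiating (\ref{F}) shows that the expressions in (\ref{Jd}) are $-\partial_\Omega F$ and $-\partial_cF$. A critical point of $\Phi$ in $\cD^\circ$ therefore gives a rigid arm with the prescribed $\cJ$ and $\delta$, and with $E-\omega S=h\Phi$.

\paragraph{The maximum lies in $\cD^\circ$.}
A corner $|\Omega|=|c|=1$ belongs to $\cD$ only if $|1\mp b\omega|\le\Gamma$, which means $\omega=\pm b$. We show that no point of $\cD\setminus\cD^\circ$ other than a corner can maximise $\Phi$.

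At such a point there are two possibilities.
\begin{itemize}
\item $N=0$ and $|A|\le\Gamma$. Then $R$ vanishes only at $\rho_0=0$.
\item $N>0$ and $|A|=\Gamma+\sqrt N$. Then $R$ vanishes only at $\cosh^2\rho_0=|A|/\Gamma<2/\Gamma$.
\end{itemize}
In both cases $\rho_0<\rho_*$, $|A|\tanh^2\rho_0=\sqrt N$, and $R=O(|\rho-\rho_0|)$.

Now scale $(\Omega,c)\to(1-\theta)(\Omega,c)$ with $\theta>0$ small. Uniformly in $\rho$,
\be
R_\theta^2=R^2+\theta q(\rho)+O(\theta^2),\qquad
q=2\Omega^2(1-c^2)+2c^2(1-\Omega^2)-4\Omega cA\tanh^2\rho .
\ee
At the zero of $R$,
\be
q_0\equiv q(\rho_0)\ \ge\ 2\Big(|\Omega|\sqrt{1-c^2}-|c|\sqrt{1-\Omega^2}\Big)^2,
\ee
which is positive unless $|\Omega|=|c|$. If $|\Omega|=|c|<1$, then $|A|=\Gamma+1-|\Omega c|$. In that case $\Omega cA\ge0$ would give $|b\omega|=|A|+|\Omega c|>1$, which is impossible. So $\Omega cA<0$, and again $q_0>0$.

Choose a small neighbourhood $U$ of $\rho_0$ in $[0,\rho_*]$. For small $\theta$ we have $R_\theta^2\ge R^2+\theta q_0/2$ on $U$. Outside $U$, $R$ is bounded away from zero and $R_\theta-R=O(\theta/R)$. Hence the scaled point lies in $\cD^\circ$, and
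\be\label{steep}
\frac{\Phi_\theta-\Phi}{\theta}\ \ge\ \int_U\frac{\sqrt{R^2+\theta q_0/2}-R}{\theta}\,d\rho-O(1).
\ee
As $\theta\to0$ the integrand increases to $q_0/4R$, whose integral diverges at $\rho_0$. So $\Phi_\theta>\Phi$ for small $\theta$, as claimed.

\paragraph{Existence and uniqueness.}
For $\omega\ne\pm b$, the maximum of $\Phi$ is therefore a critical point in $\cD^\circ$, and the corresponding rigid arm attains the lower bound. Any other minimising arm makes (\ref{id}) vanish almost everywhere for the same $(\Omega,c)$. At $\rho=0$ the vectors $K\pm V_0$ are timelike, which forces $X_\pm=0$. Where $\rho>0$, the $X_\pm$ are non-negative multiples of $K\pm V$. The arm is thus a slice of the same worldsheet (\ref{rigid}), up to translations of $t,\phi,\varphi$.

The values $\omega=\pm b$ follow by continuity. As a finite infimum of functions affine in $\omega$, $G$ is concave and hence continuous in $\omega$ near these values. By compactness, $\max_\cD\Phi$ is upper semicontinuous in $\omega$. Taking limits gives $G\le\max_\cD\Phi$ there too.

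We have proved our main result: \emph{for all $0\le b<1$, $|\omega|<1$ and all real $\cJ,\delta$,}
\be\label{main}
\boxed{\ G(\cJ,\delta)=\max_{(\Omega,c)\in\cD}\left[\Omega\cJ+c\,\delta+\int_0^{\rho_*}\!\sqrt{N+\Gamma^2\sinh^2\rho-A^2\tanh^2\rho}\;d\rho\right].\ }
\ee
\emph{For $\omega\neq\pm b$ the infimum is attained by a rigid string, unique up to translations, whose charges are (\ref{ES}) and (\ref{Jd}).} In particular, this string has the least energy among all arms with its values of $S$, $J$ and $\Delta\varphi$.

\paragraph{Removing the cutoff.}
As $\Lambda\to\infty$, the quantities $I_0$, $I_2$ and $I_1-\Lambda/\Gamma$ converge. The divergent parts of $E$ and $S$ are those of a particle of mass $h\sqrt{1-b^2}\,\Lambda$ moving along the boundary with velocity $\omega$. Dropping them defines $E_\reg$ and $S_\reg$, as in \cite{MTT,BBP}.

Since $F-\Gamma\Lambda$ converges uniformly on $\cD$ to a function $F_\reg$, eq.~(\ref{main}) holds for $G_\reg=\lim(G-\Gamma\Lambda)$, with $F_\reg$ in place of $F$. The estimate (\ref{steep}) also survives, because $d\rho/R$ is integrable at infinity. We take $\Lambda=\infty$ for the rest of this section.

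\subsection{Case I: large momentum}

Let $\cJ\to\infty$ at fixed $\delta$. Since $\Phi_\reg-\cJ$ is $-(1-\Omega)\cJ$ plus a bounded continuous function, the maximiser has $\Omega\to1$. Its limit points maximise $c\delta+F_\reg$ on the edge $\Omega=1$ of $\cD$.

Put $\alpha=A/\Gamma$ and $\gamma=\sqrt{1-\alpha^2}$. On that edge $c=b\omega-\Gamma\alpha$ with $|\alpha|\le1$, and the integral is elementary:
\be
F_\reg=-\Gamma\,(\gamma+\alpha\arcsin\alpha).
\ee
The $\alpha$-derivative of $c\delta+F_\reg$ is $-\Gamma(\delta+\arcsin\alpha)$. So the maximum is at $\alpha=-\sin\delta$ if $|\delta|\le\pi/2$, and at $\alpha=-\operatorname{sgn}\delta$ otherwise. This gives
\be\label{lim}
\lim_{\cJ\to\infty}\big(G_\reg-\cJ-b\omega\delta\big)=
\begin{cases}-\Gamma\cos\delta, & |\delta|\le\pi/2,\\[2pt] \Gamma\,(|\delta|-\pi/2), & |\delta|\ge\pi/2 .\end{cases}
\ee
The first line will reproduce (\ref{old}). The second lies outside the range of the spiky strings of \cite{BBP}.

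Now fix $|\delta|<\pi/2$ and consider the approach to the limit. We have $c\to c_0=b\omega+\Gamma\sin\delta$, with $|c_0|<|b\omega|+\Gamma\le1$. The maximiser thus avoids the corners and lies in $\cD^\circ$, with $N\to0$ and $1-\Omega=O(N)$.

Factorise $P=\Gamma^2(z^2+z_1^2)(z^2+z_2^2)$, where $z_2^2=\gamma^2+O(N)$ and $z_1^2z_2^2=N/\Gamma^2$. Then $I_0=\mathbf K(1-z_1^2/z_2^2)/(\Gamma z_2)$, where the complete elliptic integral obeys $\mathbf K(1-x)=\frac12\log(16/x)+O(x\log x)$. In $I_1$ and $I_2$ we may set $z_1=0$ at a cost $O(N\log N)$, because
\[
0\le z-\frac{z^2}{\sqrt{z^2+z_1^2}}\le\min\Big(z,\frac{z_1^2}{2z}\Big).
\]
Up to errors $O(N\log N)$, therefore,
\be\label{asy}
I_0=\frac1{2\Gamma\gamma}\log\frac{16\Gamma^2\gamma^4}{N},\qquad I_{1,\reg}=-\frac\gamma\Gamma,\qquad AI_2=\arcsin\alpha .
\ee
The second equation of (\ref{Jd}) gives $\alpha=-\sin\delta$ and $c=c_0$, to the same accuracy. The two equations together give the exact relation $\Omega\cJ-c\delta=(\Omega^2-c^2)I_0$. So $\log(1/N)$ grows linearly with $\cJ$, and
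\be
N=16\Gamma^2\cos^4\!\delta\;e^{-\xi}\big[1+O(\cJ^2e^{-\xi})\big],\qquad
\xi=\frac{2\Gamma\cos\delta\,(\cJ-c_0\delta)}{1-c_0^2}.
\ee
By (\ref{main}), $G_\reg$ is convex in $\cJ$ with slope $\Omega$, and $1-\Omega=N/[(1+\Omega)(1-c^2)]$. Integrating $1-\Omega$ from $\cJ$ to infinity and using (\ref{lim}), we obtain
\be\label{arm}
G_\reg-\cJ-b\omega\delta=-\Gamma\cos\delta+4\Gamma\cos^3\!\delta\;e^{-\xi}+O(\cJ^2e^{-2\xi}).
\ee
These estimates are uniform for $\omega$ in compact subsets of $(-1,1)$.

The spike of \cite{BBP} consists of one outgoing and one ingoing arm. The ingoing arm is treated with $R\to-R$ and has the same $G$. Since $G$ is convex in $(\cJ,\delta)$, it is optimal to share the charges equally. For the pair we therefore put $J=2h\cJ$, $p=2\delta$ and $M=S_\reg+bhp$. Then (\ref{arm}) becomes
\be\label{pre}
(E-J)_\reg=\omega M-2h\Gamma\cos\tfrac p2+8h\Gamma\cos^3\!\tfrac p2\;e^{-\xi}+O(h\cJ^2e^{-2\xi}).
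\ee
It remains to eliminate $\omega$. From (\ref{ES}) and (\ref{asy}),
\be
M=-\frac{2h(1-b^2)\,\omega}{\Gamma}\cos\tfrac p2+O(h\cJ e^{-\xi}).
\ee
Hence $\omega=-M/\varepsilon+O(\cJ e^{-\xi})$, where
\be
\varepsilon=\sqrt{M^2+4h^2(1-b^2)\cos^2\tfrac p2}\,.
\ee
The first two terms of (\ref{pre}) are stationary at $\omega=-M/\varepsilon$, with value $-\varepsilon$. The error in $\omega$ therefore affects only the remainder, and we arrive at
\be\label{fs}
(E-J)_\reg=-\varepsilon+\frac{16h^2(1-b^2)\cos^4\frac p2}{\varepsilon}\,e^{-\xi}+O(h\cJ^2e^{-2\xi}),
\ee
with
\be
\xi=\frac{2(1-b^2)\cos^2\frac p2}{\varepsilon\,(1-c_0^2)}\,(J-hc_0p),\qquad
c_0=\frac{h(1-b^2)\sin p-bM}{\varepsilon}.
\ee

The slices used in \cite{BBP} have $\Delta\varphi=0$ rather than $\Delta t=0$. By (\ref{flux}), moving an endpoint along $K$ changes
\be\label{shift}
(E,S,J)\ \text{ by }\ h(\Omega c,0,c)\,dT,\qquad (\Delta t,\Delta\varphi)\ \text{ by }\ (1,\Omega)\,dT .
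\ee
At $\Omega=1$, then, $E-J$, $S$ and $p=\Delta\varphi-\Delta t$ do not depend on the slice, and the first term of (\ref{fs}) is exactly (\ref{old}). The root is negative. It is printed with a plus sign in \cite{BBP}, although the subtracted charge computed there is negative. The second term of (\ref{fs}) is the $AdS_3$ counterpart of the correction found on $\mathbb R\times S^3$ in \cite{AB}.

\subsection{Case II: large winding}

The quantities $A$ and $N$ are symmetric under $\Omega\leftrightarrow c$, so (\ref{main}) implies
\be
G(\cJ,\delta)=G(\delta,\cJ).
\ee
This is T-duality along $S^1$. For $\delta\to\infty$ the maximiser approaches the edge $c=1$. For $|\cJ|<\pi/2$, eq.~(\ref{fs}) holds after the replacements
\be
J\to h\,\Delta\varphi,\qquad p\to J/h,
\ee
where $J$ and $\Delta\varphi$ refer to the pair of arms.

This identifies the second relation of \cite{BBP}. By (\ref{shift}), the slice-independent quantities at $c=1$ are $E-h\Delta\varphi$, $S$ and $J/h-\Delta t$. Along the curves of constant $\varphi$ used there, the first reduces to $E$, and the last is minus their regularised time difference. Their relation therefore gives the least energy of an infinitely wound string, measured above the winding energy $h\Delta\varphi$, and the $S^1$ momentum plays the role of the magnon momentum. Large-winding rigid strings at $b=0$ were studied in \cite{HOSV}.

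\section{Comments on hanging and closed strings}

\subsection{Open strings with arbitrary endpoints}

The identity (\ref{id}) is algebraic, so $c$ may be chosen separately at each point of the string. Take $\Omega=1$, $|\omega|\le1$ and, for any angle $\chi$,
\be
c=b\omega+\Gamma\cosh\rho\,\sin\chi,\qquad R=\Gamma\sinh\rho\,\cos\chi .
\ee
This satisfies (\ref{R}), and $|\nu|\le|b\omega|+\Gamma\le1$. With $\psi=\varphi-t$, the positivity of (\ref{id}) gives
\be
e-j-\omega(s+b\psi')\ \ge\ \Gamma\,\big(\cosh\rho\;\psi'\sin\chi+\sinh\rho\;\rho'\cos\chi\big).
\ee
The maximum of the right side over $\chi$ is $\Gamma|W'|$, where $W=\cosh\rho\,e^{i\psi}$ is the planar coordinate of \cite{HM,BH}. Let $\ell=\int|W'|\,d\sigma$. Integrating and then optimising over $\omega$, we find that \emph{every state obeys, for $0\le b\le1$,}
\be\label{length}
E-J\ \ge\ \sqrt{(S+bh\,\Delta\psi)^2+(1-b^2)\,h^2\ell^2}\,.
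\ee

The strings (\ref{rigid}) with $\Omega=1$ and $\Gamma>0$ are straight lines in this plane. Indeed, $W=e^{i\psi_0}(\eta+i\alpha)$ with $\eta$ real and $\eta_Y=\Gamma u$ solves $\rho_Y^2=R^2$ and $\psi_Y=-Au/C$. They are the spiky strings of \cite{BBP} for $|\alpha|<1$ and the hanging strings for $|\alpha|>1$. On a slice of constant $T$,
\be
e-j=(1-b^2)u,\qquad s+b\psi_Y=\omega(1-b^2)u,\qquad |W_Y|=\Gamma u .
\ee
Every finite piece of such a string thus saturates (\ref{length}), with $\ell=|\Delta W|$. Since $\ell\ge|\Delta W|$ for any state, the piece has the least $E-J$ among all states with the same $S$, $\Delta\psi$ and end radii. At $b=0$ the value of this minimum is the dispersion relation of \cite{BH}.

We also have $\ell\ge|\Delta\psi|$, because $|W|\ge1$. For a string with both ends at the centre and $\Delta\psi=p$, the bound is therefore stronger than the magnon formula of \cite{HST} would suggest: the chord $2\sin\frac p2$ is replaced by the arc $p$.

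\subsection{Closed strings}

A closed string winding $m$ times around $S^1$ has $\Delta t=0$ and $h\Delta\varphi=w\equiv\sqrt\lambda\,m$. Then (\ref{master}) reads
\be
E\ \ge\ \Omega J+\omega S+c\,w .
\ee
Reversing the signs of any two of $b,\omega,\Omega,c$ preserves (\ref{adm}). In (\ref{dens}) it reverses the corresponding two of $\phi',s,j,\varphi'$. For non-zero charges we may therefore assume $J,S,w>0$, after replacing $b$ by $b\operatorname{sgn}(JSw)$.

Write $b=\cos\Theta$ with $0\le\Theta\le\pi$, and choose
\be
(\Omega,\omega,c)=(\cos\theta_1,\cos\theta_2,\cos\theta_3),\qquad \theta_i\ge0,\qquad \theta_1+\theta_2+\theta_3=\Theta .
\ee
These parameters are admissible, since
\[
A+\Gamma+\sqrt N=\cos(\Theta-\theta_2)-\cos(\theta_1+\theta_3)=0 .
\]
Hence \emph{every closed string obeys}
\be\label{closed}
E\ \ge\ E_*=\max_{\substack{\theta_i\ge0\\ \theta_1+\theta_2+\theta_3=\arccos b}}\big(J\cos\theta_1+S\cos\theta_2+w\cos\theta_3\big).
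\ee

Let us decide when equality holds, for $|b|<1$. All $\theta_i$ are positive at the maximum. Otherwise, moving a small angle from a positive $\theta_i$ to a vanishing one would gain at first order and lose only at second order. So at the maximum
\be\label{lagr}
J\sin\theta_1=S\sin\theta_2=w\sin\theta_3\equiv r .
\ee
By (\ref{sq}), $R^2$ vanishes only at $\sinh^2\rho_0=\sqrt N/\Gamma$, where it has a double zero and $\nu=\cos(\theta_1+\theta_3)$.

Away from $\rho_0$ the vectors $K\pm V_0$ are timelike by (\ref{V0}), so equality forces $X_\pm=0$ there. A connected string with non-zero charges must then lie entirely at $\rho=\rho_0$, on the worldsheet (\ref{rigid}). On that worldsheet (\ref{dens}) gives
\be
(j,\ s,\ \varphi',\ \phi')=\sin(\theta_1+\theta_3)\,\Big(\sin\theta_3,\ \frac{\sin\theta_1\sin\theta_3}{\sin\theta_2},\ \sin\theta_1,\ -\sin\theta_2\Big).
\ee
By (\ref{lagr}), a piece with $\Delta t=0$ and $\Delta\varphi=2\pi m$ carries exactly the charges $J$ and $S$, and it has $\Delta\phi=-2\pi mJ/S$. We conclude that \emph{the bound (\ref{closed}) is attained if and only if $mJ/S$ is an integer, and then only by the circular string.}

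For $0\le b<1$ all the angles are acute, and the bound takes the form
\be
E_*=\sqrt{J^2-r^2}+\sqrt{S^2-r^2}+\sqrt{w^2-r^2},\qquad
\arcsin\frac rJ+\arcsin\frac rS+\arcsin\frac rw=\arccos b .
\ee
For $w\ll J,S$ this gives
\be
E_*=J+S+bw+\frac{(1-b^2)\,w^2}{2}\Big(\frac1J+\frac1S\Big)+\dots
\ee
This agrees with the circular-string energy in eq.~(3.30) of \cite{HN1}, once only one angular momentum on the sphere is kept and level matching is imposed.

\subsection*{Bounds at the pure NS-NS point}

At $b=1$ both bounds become linear in the charges. Eq.~(\ref{length}) reduces to $E-J\ge|S+h\Delta\psi|$. For positive charges, (\ref{closed}) reduces to $E\ge J+S+w$. With the same specialisation as above, the right side is the pure NS-NS circular-string energy in eq.~(3.32) of \cite{HN1}.

\section{Summary and conclusion}

A single pointwise identity, (\ref{id}), bounds the energy of every classical string in $AdS_3\times S^1$ with mixed flux. For strings joining the centre to a large radius, it gives the exact minimum (\ref{main}) at all values of momentum and winding. The two dispersion relations of \cite{BBP} are T-dual limits of this minimum, with the finite-size correction (\ref{fs}). The same identity shows that hanging strings and circular strings are absolute minima in their classes.

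The results are classical and bosonic. If $S^1$ is a great circle of $S^3$, they apply to strings confined to that circle. If it is an orthogonal circle factor of $T^4$, the inequalities hold for arbitrary motion in $AdS_3\times S^3\times T^4$, since the remaining directions only make $X_\pm$ timelike.

We have not determined the minimum for arms at $b=1$ with arbitrary charges, nor whether the infimum (\ref{main}) is always attained at $\omega=\pm b$. For closed strings with non-integer $mJ/S$ the inequality (\ref{closed}) is strict, and the true minimum is an open problem.

\end{document}
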